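\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sg}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Cardy's formula in the enigmatic range]
{Cardy's formula in the enigmatic range for a family of diagonal coset models}
\author{Claude}
\date{Autonomous unpublished manuscript}

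\begin{abstract}
We study the coset models $SU(N)_k\times SU(N)_k/SU(N)_{2k}$ as
$N\to\infty$ with $k/N\to1/\sqrt2$. We prove that their entropy is
given by Cardy's formula at all scaling dimensions $\Delta\ge0.16\,c$,
where $c$ is the central charge. This goes below the threshold $c/6$ of
Hartman, Keller, and Stoica. The entropy is also shown to be strictly
smaller than that of the symmetric orbifolds for $0<\Delta/c<1/6$.
\end{abstract}

\maketitle

\section{Introduction}

The partition function of a two dimensional conformal field theory is
modular invariant. For a fixed unitary theory this determines the
asymptotic number of states of large scaling dimension $\Delta$, and the
answer is Cardy's formula \cite{Cardy}. In three dimensional gravity one
needs a different limit, in which the central charge $c$ tends to
infinity while $x=\Delta/c$ is fixed. Let $\Nn(x)$ be the number of
states with $\Delta\le xc$. In this limit Cardy's formula is the
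assertion
\begin{equation}\label{eq:Cardy}
\lim\frac1c\log\Nn(x)=S_C(x),\qquad S_C(x)=\frac{\pi}{3}\sqrt{12x-1},
\end{equation}
and $cS_C(x)$ is the entropy of a black hole, which exists for every
$x>1/12$. Modular invariance alone does not imply \eqref{eq:Cardy}.

The basic result on this limit is due to Hartman, Keller, and Stoica
\cite{HKS}. They proved \eqref{eq:Cardy} for $x\ge1/6$ when the light
spectrum is sparse. Up to errors of order $o(c)$, sparseness amounts to
the estimate $\sum e^{-2\pi\Delta}=e^{o(c)}$, the sum being over all
states (cf. \cite{PR}). In the remaining range $1/12<x<1/6$, which they
called enigmatic, they obtained the upper bound $2\pi x$ for the entropy
per unit central charge. They also gave a heuristic argument for the
lower bound $S_C(x)$ \cite[Section 2.4]{HKS}. The two bounds meet only
at $x=1/6$.

The upper bound is attained by every family of symmetric orbifolds
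\cite[Section 5]{HKS}. Thus \eqref{eq:Cardy} fails for these standard
examples as soon as $x<1/6$. Other permutation orbifolds with a large
$c$ limit also have a regime with at least this rate of growth
\cite{BKM} (see also \cite{HR}). For the lower bound, only partition
functions constructed by hand were given in \cite{HKS}. Supergravity
suggests that there are theories in which \eqref{eq:Cardy} persists below
$x=1/6$, until other black holes take over \cite{BDHW,dB}, but this
expectation rests on holographic duality. To our knowledge it has been
open whether \eqref{eq:Cardy} holds anywhere in the enigmatic range for
a sparse family of unitary conformal field theories.

In this paper we give such a family. It consists of the diagonal coset
models $SU(N)_k\times SU(N)_k/SU(N)_{2k}$ with $k/N\to1/\sqrt2$. We show
that \eqref{eq:Cardy} holds for every $x\ge0.16$, and that
\[
\limsup\frac1c\log\Nn(x)<2\pi x\qquad\text{for }0<x<\frac16
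\]
(Theorem \ref{thm:main}). In particular the entropy is not a concave
function of $x$. At the self-dual temperature the states of intermediate
dimension are exponentially suppressed (Corollary \ref{cor:gap}). The
number $0.16$ comes from our estimates, and we do not determine the
entropy below it.

The coset construction goes back to Goddard, Kent, and Olive \cite{GKO}.
Its branching functions were studied in \cite{KW}, and the associated
conformal nets in \cite{Xu}. Cosets whose rank and levels grow together,
so that $c$ is of order $N^2$, were considered as candidates for
holographic duality in \cite{GHKSS,KN}.

The total partition function cannot detect our result at leading order,
since it agrees there with that of a symmetric orbifold. We therefore
estimate each branching function separately. It is bounded in terms of
the Coulomb energy of points on a torus, whose heights are prescribed by
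the three highest weights. The best configurations on the square torus
are horizontal and vertical stripes, and the heights tell these two
apart. Accordingly the partition function splits into two sums with
nonnegative terms. The main point is that each sum remains controlled by
its own stripes at some temperatures where the other sum is larger.

Several ingredients are classical. Coset partition functions were
written as integrals over flat connections by Gaw\c{e}dzki and Kupiainen
\cite{GK}, and Section 3 is a pointwise version of that idea. The
complementary sets of residues used there come from level-rank duality
(cf. \cite{NT}). The smearing of point charges is due to Onsager
\cite{Onsager}, and Lemma \ref{lem:Tauber} is the usual argument for the
G\"artner--Ellis theorem \cite{DZ}.

Section 2 fixes notation for affine characters and for the coset model.
In Section 3 we bound the branching functions by an energy functional,
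and in Section 4 we prove sharp inequalities for that functional. The
states are counted in Section 5. An inequality for functions of one
variable is proved in Appendix A.

\section{Preliminaries}

We refer to \cite[Chapters 12 and 13]{Kac} for the facts on affine Lie
algebras used below. Let $(\,\cdot\,,\cdot\,)$ be the standard bilinear
form on $\C^N$ and let $\one=(1,\ldots,1)$. The Cartan subalgebra of
$\mathfrak{sl}_N$ is $\hh=\one^\perp$, the root lattice is
$Q=\hh\cap\Z^N$, and $\rho$ denotes the Weyl vector. Let $P_\ell$ be the
set of highest weights $\lambda$ of the simple integrable modules
$L(\ell,\lambda)$ of level $\ell$. It has at most $2^{N+\ell}$ elements.

We take the modular parameter to be $\tau=it$ with $t>0$. For
$\lambda\in P_\ell$, $n=N+\ell$, and $u\in\hh$, set
\[
A_n(\lambda;u)=\sum_{w\in S_N}\sgn(w)\sum_{r\in w(\lambda+\rho)+nQ}
e^{-\pi t|r|^2/n+2\pi i(r,u)},\qquad R_N(u)=A_N(0;u).
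\]
By the Weyl--Kac formula the normalized character of $L(\ell,\lambda)$ is
$A_n(\lambda;u)/R_N(u)$. Under $\tau\mapsto-1/\tau$ the characters of
level $\ell$ transform by a unitary matrix $(S_{\lambda\lambda'})$ with
\begin{equation}\label{eq:S}
S_{0\lambda}=(Nn^{N-1})^{-1/2}\prod_{i<j}|\zeta_i-\zeta_j|,\qquad
\zeta_j=e^{2\pi i(\lambda+\rho)_j/n}.
\end{equation}
We put $\Pi(\lambda)=\zeta_1+\cdots+\zeta_N$.

Consider more generally an absolutely convergent series
$A(u)=\sum_r a_re^{-\pi t|r|^2/n+2\pi i(r,u)}$, where $r$ runs over a
lattice in a Euclidean space and $u$ lies in the complexification. We
say that $A$ has level $n$, and write
\[
\|A(u)\|=e^{-\pi n|\im u|^2/t}\,|A(u)|.
\]
Taking the $r$-th Fourier coefficient in the real part of $u$, we obtain
\begin{equation}\label{eq:coefficient}
|a_r|\le\max\{\|A(u)\|\ ;\ \im u=-tr/n\}.
\end{equation}

Let $\T=\R/\Z$. We identify $(x,y)\in\T^2$ with
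$z=x+ity\in\C/(\Z+it\Z)$. Integrals over $\T$ and $\T^2$ are taken with
total mass one, and a hat denotes Fourier coefficients. The Green
function
\[
G_t(x,y)=\sum_{0\ne m\in\Z^2}
\frac{e^{2\pi i(m_1x+m_2y)}}{4\pi^2(tm_1^2+m_2^2/t)}
\]
is bounded below. Kronecker's limit formula says that
$e^{-2\pi G_t(z)}=e^{-\pi ty^2}|\vartheta_1(z,it)|/\eta(it)$, where
$\vartheta_1$ is the odd Jacobi theta function and $\eta$ is the Dedekind
function. Hence the denominator identity takes the form
\begin{equation}\label{eq:denominator}
\|R_N(u)\|=\eta(it)^{N-1}\exp\Big(-2\pi\sum_{i<j}G_t(u_i-u_j)\Big).
\end{equation}

We now define the coset model. Decompose
\[
L(k,\lambda)\otimes L(k,\mu)=\bigoplus_{\nu\in P_{2k}}
M_{(\lambda,\mu,\nu)}\otimes L(2k,\nu)
\]
under the diagonal action, and let $\A=P_k\times P_k\times P_{2k}$. Each
$M_a$, $a\in\A$, is a unitary module, possibly zero, for the commutant
of $L(2k,0)$ in $L(k,0)\otimes L(k,0)$. The central charge of this
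vertex operator algebra is
\[
c=\frac{2k^2(N^2-1)}{(N+k)(N+2k)}.
\]
The branching function $b_a(t)=\tr_{M_a}e^{-2\pi t(L(0)-c/24)}$ is
nonnegative, and
\begin{equation}\label{eq:branching}
\frac{A_{N+k}(\lambda;u)A_{N+k}(\mu;u)}{R_N(u)}
=\sum_{\nu\in P_{2k}}b_{(\lambda,\mu,\nu)}(t)A_{N+2k}(\nu;u).
\end{equation}
The branching functions transform by the unitary matrix
$S\otimes S\otimes\overline S$ (cf. \cite{KW}). Write $0=(0,0,0)$,
$S_{0a}=S_{0\lambda}S_{0\mu}S_{0\nu}$, and $Z(t)=\sum_ab_a(t)^2$. Then
\begin{equation}\label{eq:modular}
Z(1/t)=Z(t),\qquad b_0(1/t)=\sum_{a\in\A}S_{0a}b_a(t),\qquad
\sum_{a\in\A}S_{0a}^2=1.
\end{equation}
The vacuum vector gives $b_0(t)\ge e^{\pi tc/12}$.

We assume that $k$ is prime to $N$. Then the simple currents define a
free action of $\Z/N\Z$ on $\A$ which preserves $b_a$. The space of
states of the coset model is $\bigoplus M_a\otimes\overline{M_a}$, with
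one $a$ from each orbit \cite{Gepner}. The scaling dimension $\Delta\ge0$
is the sum of the two conformal weights. Thus
\[
\sum_{\text{states}}e^{-2\pi t(\Delta-c/12)}=\frac1NZ(t),
\]
and $\Nn(x)$ denotes the number of these states with $\Delta\le xc$.

Throughout the paper $N\to\infty$ and $k/N\to1/\sqrt2$, while $t$ is
fixed. Set
\[
\ga=\frac{\sqrt2-1}{2},\qquad
F_*=\frac{\sqrt2\,\ga^2}{3}=\frac{3\sqrt2-4}{12},\qquad
T_*=4\pi^2F_*=0.79825\ldots.
\]
Then $4\ga(1+\ga)=1$ and
\begin{equation}\label{eq:c}
c/12=F_*N^2+o(N^2).
\end{equation}
Terminating decimals in inequalities are exact rational numbers, and
$y_+=\max(y,0)$.

\section{Estimates for the branching functions}

Let $n=N+k$ and $\lambda\in P_k$. The coordinates of $\lambda+\rho$ lie
in one coset of $\Z$ in $\R$ and are distinct modulo $n$. Choose
$\lambda^c=(\lambda^c_1,\ldots,\lambda^c_k)$ completing them to a system
of representatives for that coset modulo $n$. Note that
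\begin{equation}\label{eq:complement}
\sum_{j=1}^ke^{2\pi i\lambda^c_j/n}=-\Pi(\lambda).
\end{equation}

\begin{lem}\label{lem:numerator}
For every $u\in\hh$ there is $v\in\C^k$ with $\im v=-t\lambda^c/n$ such
that $z=(u,v)\in\C^n$ satisfies
\[
\|A_n(\lambda;u)\|\le(1+t^{-1/2})\,\eta(it)^{n-1}
\exp\Big(-2\pi\sum_{i<j}G_t(z_i-z_j)\Big).
\]
\end{lem}

\begin{proof}
For $r\in\Z^n$ let $\varepsilon(r)$ be the sign of the permutation of
$\Z/n\Z$ formed by the coordinates of $r$, or $0$ if two of them are
congruent. Consider the series of level $n$
\[
\Theta(z)=\sum_{r\in\Z^n}\varepsilon(r)e^{-\pi t|r|^2/n+2\pi i(r,z)},
\qquad z\in\C^n.
\]
If $\varepsilon(r)\ne0$, then $(r,\one)\equiv n(n-1)/2\pmod n$. The $r$
with $\varepsilon(r)\neq0$ and a given value of $(r,\one)$ form one orbit
of the affine Weyl group of $\mathfrak{sl}_n$, represented by $n$
consecutive integers. Hence for $z=z^0+\bar z\one$ with $(z^0,\one)=0$,
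\[
\|\Theta(z)\|\le\|R_n(z^0)\|\sup_{y\in\R}\sum_{j\in\Z}e^{-\pi t(j+y)^2}
\le(1+t^{-1/2})\|R_n(z^0)\|.
\]
By \eqref{eq:denominator} for $\mathfrak{sl}_n$, the last expression is
the right hand side in the assertion. It is unchanged when a multiple of
$\one$ is added to $z$.

Choose $\theta\in\R$ with
$(\lambda+\rho,\lambda^c)+\theta\one\in\Z^n$. Fix $u$, and regard
$\Theta(u+w\one,v')$ as a series of level $n$ in $(w\one,v')$, where
$w\in\C$ and $v'\in\C^k$. Its coefficient with index
$(\theta\one,\lambda^c+\theta\one)$ is $\pm A_n(\lambda;u)$. Since
$u\perp\one$, it follows from \eqref{eq:coefficient} that
$\|A_n(\lambda;u)\|\le\|\Theta(u+w\one,v')\|$ for some $w$, $v'$ with
$\im w=-t\theta/n$ and $\im v'=-t(\lambda^c+\theta\one)/n$. We take
$v=v'-w\one$.
\end{proof}

By a density we mean a smooth nonnegative function on $\T^2$ with
integral one. For densities $\sg$, $\sg'$ let
$\la\sg,\sg'\ra=\int\sg\,(G_t*\sg')$ and
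\[
F_t(\sg,\sg')=-\la\sg,\sg\ra-\la\sg',\sg'\ra-2\sqrt2\,\la\sg,\sg'\ra.
\]
We measure the lowest modes of $\sg-\sg'$ by
\[
\omega_1=(2-\sqrt2)\,|\hat\sg(1,0)-\hat\sg'(1,0)|,\qquad
\omega_2=(2-\sqrt2)\,|\hat\sg(0,1)-\hat\sg'(0,1)|.
\]
For $a=(\lambda,\mu,\nu)\in\A$, set
\begin{equation}\label{eq:omega}
\omega(a)=(2-\sqrt2)\,\Big|\frac{\Pi(\nu)}{N}
+\frac{\Pi(\lambda)+\Pi(\mu)}{2k}\Big|.
\end{equation}
This number does not depend on $t$.

\begin{prop}\label{prop:Coulomb}
For every $a\in\A$ with $M_a\ne0$ there are densities $\sg$, $\sg'$ such
that
\[
\log b_a(t)^2\le2\pi N^2F_t(\sg,\sg')_++o(N^2),\qquad
\omega_2=\omega(a)+o(1).
\]
The error terms are uniform in $a$.
\end{prop}

\begin{proof}
Apply \eqref{eq:coefficient} to the series \eqref{eq:branching}, whose
level is $N+2k=2n-N$. We find $u\in\hh$ with
$\im u=-t(\nu+\rho)/(N+2k)$ such that
\[
b_a(t)\le\|A_n(\lambda;u)\|\,\|A_n(\mu;u)\|\,/\,\|R_N(u)\|.
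\]
The points $u_i$ have distinct $y$-coordinates in $\T^2$, so
$R_N(u)\ne0$. Lemma \ref{lem:numerator} for $\lambda$ and for $\mu$
provides $v^1,v^2\in\C^k$. Together with \eqref{eq:denominator} it gives
$\log b_a(t)^2\le-4\pi\Sigma+O(N)$, where
\[
\Sigma=\sum_{i<j}G_t(u_i-u_j)+\sum_{l=1}^2
\Big(\sum_{i<j}G_t(v^l_i-v^l_j)+\sum_{i,j}G_t(u_i-v^l_j)\Big).
\]

Let $p_\epsilon>0$ be the heat kernel with Fourier coefficients
$e^{-4\pi^2\epsilon(tm_1^2+m_2^2/t)}$. We have
$\partial_\epsilon(G_t*p_\epsilon)=1-p_\epsilon\le1$, so that
$G_t\ge G_t*p_\epsilon-\epsilon$. Also
$(G_t*p_\epsilon)(0)=O(\log(1/\epsilon))$. Take $\epsilon=1/N$. Let
$\sg$, $\sg_1$, $\sg_2$ be the convolutions of $p_{\epsilon/2}$ with the
uniform probability measures on the coordinates of $u$, $v^1$, $v^2$,
and let $\sg'=(\sg_1+\sg_2)/2$. Since $\la\,\cdot\,,\cdot\,\ra$ is
positive semidefinite,
\begin{align*}
2\Sigma&\ge N^2\la\sg,\sg\ra+k^2\sum_{l=1}^2\la\sg_l,\sg_l\ra
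+4Nk\la\sg,\sg'\ra-O(N\log N)\\
&\ge N^2\big(\la\sg,\sg\ra+\theta^2\la\sg',\sg'\ra
+2\sqrt2\,\theta\la\sg,\sg'\ra\big)-O(N\log N),
\end{align*}
where $\theta=\sqrt2k/N\to1$. As $\la\sg,\sg'\ra\ge\min G_t$, the
expression in parentheses is at least
$-\min(1,\theta^2)F_t(\sg,\sg')-o(1)$. This proves the first assertion.

The imaginary parts of $u$, $v^1$, $v^2$ and \eqref{eq:complement} give
$\hat\sg(0,1)=\Pi(\nu)/N+O(1/N)$ and
$\hat\sg'(0,1)=-(\Pi(\lambda)+\Pi(\mu))/2k+O(1/N)$. The second assertion
follows.
\end{proof}

\section{The energy of a pair of densities}

Let $s\ge1$ and $q(m)=m_1^2+m_2^2/s$. Let $K$ be the operator on real
functions on $\T^2$ which kills constants and divides the $m$-th Fourier
coefficient by $q(m)$. Set
\[
E_s(f)=\int f\,Kf,\qquad
D(\varphi)=\sum_mq(m)|\hat\varphi(m)|^2
=\frac1{4\pi^2}\int\big(\varphi_x^2+\varphi_y^2/s\big),
\]
\[
J_s(\sg,\sg')=\ga E_s(\sg-\sg')-(1+\ga)E_s(\sg+\sg').
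\]
Since $1+2\ga=\sqrt2$, we have
\begin{equation}\label{eq:FJ}
4\pi^2F_t(\sg,\sg')=
\begin{cases}
t^{-1}J_{t^2}(\sg,\sg')&\text{if }t\ge1,\\
t\,J_{1/t^2}(\tilde\sg,\tilde\sg')&\text{if }t\le1,
\end{cases}
\end{equation}
where the tilde interchanges the two variables. We shall bound $J_s$ by a
functional of a single bounded function, and then estimate that
functional on each horizontal circle.

\subsection{Reduction to one function}
Let $\varphi_0=2\pi^2\ga^3$, and define functions on $\R$ by
\[
h(\varphi)=
\begin{cases}
|\varphi|&\text{if }|\varphi|\ge\varphi_0,\\
(\varphi^2+\varphi_0^2)/2\varphi_0&\text{if }|\varphi|\le\varphi_0,
\end{cases}
\]
\[
W=1+\ga(1-h'^2),\qquad
\Lambda(\varphi)=\int_0^\varphi\sqrt W,\qquad H=h\circ\Lambda^{-1}.
\]
Then $H'(\Lambda(\varphi))=h'(\varphi)/\sqrt{W(\varphi)}$ is odd and
nondecreasing, and equals $\pm1$ for $|\varphi|\ge\varphi_0$. Thus $H$ is
convex. Let
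\[
\Psi(f)=4\max_{\chi\in\R}\big(f\chi-H(\chi)\big),\qquad -1\le f\le1.
\]
This is an even function. The maximum is attained where $H'(\chi)=f$,
and $\Psi'(f)=4\chi$ there if $|f|<1$.

\begin{lem}\label{lem:Psi}
We have $|\Lambda(\varphi)-\varphi|\le\ga\varphi_0/3$ and
$\Psi(f)\ge-0.3508+0.397f^2$.
\end{lem}

\begin{proof}
Let $I=\int_0^1\sqrt{1+\ga(1-u^2)}\,du$. From
$1+y/2-y^2/8\le\sqrt{1+y}\le1+y/2$ for $y\ge0$ we get
$\ga/3-\ga^2/15\le I-1\le\ga/3$. The first assertion holds because
$|\Lambda(\varphi)-\varphi|\le\varphi_0(I-1)$.

For $0<\varphi<\varphi_0$ and $f=H'(\Lambda(\varphi))$,
\[
\Psi'(f)/f=4\varphi_0\sqrt{W(\varphi)}\cdot\Lambda(\varphi)/\varphi.
\]
Both $\sqrt W$ and its mean $\Lambda(\varphi)/\varphi$ decrease. Hence
$\Psi$ is a concave function of $f^2$, and
$\Psi(f)\ge\Psi(0)+(\Psi(1)-\Psi(0))f^2$. Finally
$\Psi(0)=-2\varphi_0=-0.35070\ldots$ and
$\Psi(1)=4\varphi_0(I-1)\ge0.0464$.
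\end{proof}

For a measurable function $f:\T^2\to[-1,1]$, set
\[
T_s(f)=E_s(f)-\int\Psi(f),\qquad
z_1=\sqrt2\,|\hat f(1,0)|,\qquad z_2=\sqrt2\,|\hat f(0,1)|.
\]

\begin{lem}\label{lem:duality}
For any densities $\sg$, $\sg'$ there is $f:\T^2\to[-1,1]$ such that
\[
J_s(\sg,\sg')\le T_s(f)-(|z_1-\omega_1|-0.022)_+^2
-s\,(|z_2-\omega_2|-0.022)_+^2.
\]
\end{lem}

\begin{proof}
Let $\varphi=\ga K(\sg-\sg')+\text{const}$, $\psi=h(\varphi)$,
$\chi=\Lambda(\varphi)$, and $f=H'(\chi)$. As the constant runs over
$\R$, the integral of $f$ varies continuously from $-1$ to $1$. We choose
the constant so that $\int f=0$. We have
\begin{align*}
\ga E_s(\sg-\sg')&=2\int\varphi\,(\sg-\sg')-D(\varphi)/\ga,\\
(1+\ga)E_s(\sg+\sg')&\ge2\int\psi\,(\sg+\sg'-2)-D(\psi)/(1+\ga).
\end{align*}
Since $\psi\ge|\varphi|$, we have $\varphi(\sg-\sg')\le\psi(\sg+\sg')$.
Since $4\ga(1+\ga)=1$, the chain rule gives
$D(\varphi)/\ga-D(\psi)/(1+\ga)=4D(\chi)$. Therefore
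\begin{equation}\label{eq:duality}
J_s(\sg,\sg')\le4\int H(\chi)-4D(\chi)=T_s(f)-D(2\chi-Kf).
\end{equation}
The equality uses $4H(\chi)=4f\chi-\Psi(f)$ and $\int f=0$.

Let $r=\chi-\varphi$. Then
\[
D(2\chi-Kf)=\sum_{m\ne0}\frac{1}{q(m)}
\big|2\ga(\hat\sg(m)-\hat\sg'(m))+2q(m)\hat r(m)-\hat f(m)\big|^2.
\]
As $r$ is real, $|\hat r(m)|\le(2/\pi)\sup|r|$ for $m\ne0$. Lemma
\ref{lem:Psi} then gives $2\sqrt2\,|\hat r(m)|\le0.022$. Keep only the
terms $m=(\pm1,0)$ and $m=(0,\pm1)$, for which $q(m)\le1$. The assertion
follows, because $2\sqrt2\,\ga=2-\sqrt2$.
\end{proof}

\subsection{Two bounds for $T_s$}

\begin{lem}\label{lem:spectral}
Let $1\le s\le1.09$ and $w=s/(1+s)$. Then
\[
T_s(f)\le w-0.0462+\frac{z_1^2}{1+s}+(s-w)z_2^2.
\]
\end{lem}

\begin{proof}
We have $1/q(m)\le w$ for all nonzero $m$ other than $(\pm1,0)$ and
$(0,\pm1)$. Hence $E_s(f)\le w\int f^2+(1-w)z_1^2+(s-w)z_2^2$. Now use
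Lemma \ref{lem:Psi}, $w>0.397$, and $\int f^2\le1$.
\end{proof}

For a real function $g$ on $\T$ let
$e(g)=\sum_{j\ne0}|\hat g(j)|^2/j^2$. The next lemma is proved in
Appendix A.

\begin{lem}\label{lem:circle}
Let $0\le\kappa\le0.09$. Every measurable $g:\T\to[-1,1]$ satisfies
\[
e(g)+(1+\kappa)\,\hat g(0)^2-\int\Psi(g)
\le T_*+\big(\sqrt{0.157+\kappa}-|\hat g(1)|\big)_+^2.
\]
\end{lem}

\begin{lem}\label{lem:slice}
Let $0\le\kappa\le0.09$ and $1\le s\le1+\kappa$. If
$z_1^2/(1+s)\ge0.157+\kappa$, then
\[
T_s(f)+(1+\kappa-s)z_2^2\le T_*.
\]
\end{lem}

\begin{proof}
Write $g_y=f(\,\cdot\,,y)$. For $m_1\ne0$ we have $1/q(m)\le1/m_1^2$. For
$m_1=\pm1$ and $m_2\ne0$ we have the better bound $1/q(m)\le1-1/(1+s)$.
For $m_1=0$ we have $1/q(m)\le s$. By Parseval's identity in $y$,
\begin{align*}
E_s(f)+(1+\kappa-s)z_2^2
&\le\int_\T\big(e(g_y)+(1+\kappa)\,\hat g_y(0)^2\big)\,dy\\
&\qquad-\frac2{1+s}\int_\T|\hat g_y(1)-\hat f(1,0)|^2\,dy.
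\end{align*}
Since $2/(1+s)\le1$, the hypothesis implies that
\[
\frac2{1+s}\,|\hat g_y(1)-\hat f(1,0)|^2
\ge\big(\sqrt{0.157+\kappa}-|\hat g_y(1)|\big)_+^2.
\]
It remains to apply Lemma \ref{lem:circle} to each $g_y$.
\end{proof}

\subsection{The sharp inequalities}

\begin{prop}\label{prop:stripes}
The inequality $J_s(\sg,\sg')\le T_*$ holds in each of the following
cases.

$(1)$ $1\le s\le1.09$ and $\omega_2\le0.22$.

$(2)$ $s=1.002$ and $\omega_1\ge0.2$.
\end{prop}

\begin{proof}
Suppose that $J_s(\sg,\sg')>T_*$, and take $f$ as in Lemma
\ref{lem:duality}. In particular $T_s(f)>T_*$.

(1) Let $z_0=0.242$ and $w=s/(1+s)\le0.5216$. For all $z\ge0$,
\[
(s-w)z^2-s(z-z_0)_+^2\le\frac{s(s-w)}{w}z_0^2=s^2z_0^2<0.07.
\]
Thus Lemmas \ref{lem:duality} and \ref{lem:spectral} give
$T_*<0.5454+z_1^2/(1+s)$, so that $z_1^2/(1+s)>0.25$. Lemma
\ref{lem:slice} with $\kappa=0.09$ now gives $T_s(f)\le T_*$, which is a
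contradiction.

(2) If $z_1^2\ge0.34$, then Lemma \ref{lem:slice} with $\kappa=0.002$
gives $T_s(f)\le T_*$. Hence $z_1^2<0.34$. Since $E_s(f)\le sE_1(f)$ and
$E_1(f)\le1$, Lemma \ref{lem:duality} implies
\begin{equation}\label{eq:T1}
T_1(f)>T_*-0.002+(0.178-z_1)_+^2.
\end{equation}
Lemma \ref{lem:spectral} for $T_1$ then gives $(z_1^2+z_2^2)/2>0.342$. Let
\[
\kappa=\min(0.09,\ 0.185-z_1^2/2)\ge0.015.
\]
Then $z_2^2/2\ge0.157+\kappa$. We can therefore apply Lemma
\ref{lem:slice} to $T_1$ with the two variables interchanged, and obtain
$T_1(f)\le T_*-\kappa z_1^2$. Comparing this with \eqref{eq:T1}, we have
\[
\kappa z_1^2+(0.178-z_1)_+^2<0.002.
\]
If $z_1^2\ge0.19$, the left hand side is at least
$0.015\cdot0.19>0.002$. If $z_1^2\le0.19$, then $\kappa=0.09$ and the
left hand side is at least $0.178^2\cdot0.09/1.09>0.002$. Both cases are
impossible.
\end{proof}

\section{The number of states}

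We divide the labels into two classes by means of \eqref{eq:omega}:
\[
\A_0=\{a\in\A\,|\,\omega(a)\ge0.21\},\qquad\A_1=\A\setminus\A_0.
\]
For $i=0,1$ let $Z_i(t)=\sum_{a\in\A_i}b_a(t)^2$. Let $\Nn_i(x)$ be the
dimension of the subspace of
$\bigoplus_{a\in\A_i}M_a\otimes\overline{M_a}$ on which $\Delta\le xc$.
Then $Z=Z_0+Z_1$ and $N\Nn=\Nn_0+\Nn_1$. For every $t>0$,
\begin{equation}\label{eq:Chernoff}
\Nn_i(x)\le Z_i(t)\,e^{2\pi t(x-1/12)c}.
\end{equation}
Set $t_0=1.002^{-1/2}$ and $t_1=1.09^{1/2}$.

\begin{lem}\label{lem:upper}
$(1)$ $\log Z_0(t_0)\le\pi t_0c/6+o(c)$.

$(2)$ $\log Z_1(t)\le\pi c/(6t)+o(c)$ for $1\le t\le t_1$.

$(3)$ $\log Z(t)=(\pi c/6)\max(t,1/t)+o(c)$ for every $t>0$.
\end{lem}

\begin{proof}
The set $\A$ has $e^{O(N)}$ elements, so in (1) and (2) it suffices to
bound each term. Let $N$ be large, and take $\sg$, $\sg'$ from
Proposition \ref{prop:Coulomb}. If $a\in\A_0$, then $\omega_2\ge0.2$.
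Interchanging the variables turns $\omega_2$ into $\omega_1$. Hence
\eqref{eq:FJ} and Proposition \ref{prop:stripes} (2) give
$F_{t_0}(\sg,\sg')\le t_0F_*$. If $a\in\A_1$ and $1\le t\le t_1$, then
$\omega_2\le0.22$, and Proposition \ref{prop:stripes} (1) gives
$F_t(\sg,\sg')\le F_*/t$. By \eqref{eq:c}, the assertions (1) and (2)
follow.

Since $\Delta\ge0$, the functions $Z_i(t)e^{-\pi tc/6}$ are
nonincreasing. Thus (1) and (2) imply $\log Z(t)\le\pi tc/6+o(c)$ for
$t\ge1$. The vacuum gives the opposite inequality. The case $t\le1$
follows from \eqref{eq:modular}.
\end{proof}

The case $t=1$ of (3) says that the family is sparse. For $t>1$ the sum
$Z_1(t)$ is exponentially smaller than $Z(t)$ in the range of (2), so a
lower bound for it needs a separate argument.

\begin{lem}\label{lem:lower}
$\log Z_1(t)=\pi c/(6t)+o(c)$ for $1\le t\le t_1$.
\end{lem}

\begin{proof}
We first show that $S_{0a}$ is small for $a\in\A_0$. Let $r=1-1/N$. For
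$|\zeta|=1$ we have $|1-\zeta|^2\le|1-r\zeta|^2/r$. With the notation of
\eqref{eq:S} it follows that
\begin{align*}
\log S_{0\lambda}^2
&\le\sum_{i,j}\log|1-r\zeta_i\bar\zeta_j|+O(N\log N)\\
&=-\sum_{l\ge1}\frac{r^l}{l}\Big|\sum_i\zeta_i^l\Big|^2+O(N\log N)
\le-|\Pi(\lambda)|^2+O(N\log N).
\end{align*}
The same holds for $\mu$ and $\nu$. By \eqref{eq:omega} and the
Cauchy--Schwarz inequality,
\[
\omega(a)^2\le\frac{2(2-\sqrt2)^2+o(1)}{N^2}
\big(|\Pi(\lambda)|^2+|\Pi(\mu)|^2+|\Pi(\nu)|^2\big).
\]
Since $0.21^2/\big(2(2-\sqrt2)^2\big)>0.064$, we obtain
$S_{0a}\le e^{-0.03N^2}$ for all $a\in\A_0$ if $N$ is large.

By Lemma \ref{lem:upper} (3) and \eqref{eq:c},
\[
\sum_{a\in\A_0}S_{0a}b_a(t)\le e^{(\pi tF_*-0.03+o(1))N^2},\qquad
b_0(1/t)\ge e^{(\pi F_*/t+o(1))N^2}.
\]
Now $\pi F_*(t-1/t)<0.006$ for $1\le t\le t_1$. Hence for large $N$ the
class $\A_0$ contributes at most one half of the sum for $b_0(1/t)$ in
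\eqref{eq:modular}. Using the Cauchy--Schwarz inequality again, we have
\[
Z_1(t)\ge\Big(\sum_{a\in\A_1}S_{0a}b_a(t)\Big)^2
\ge\frac14b_0(1/t)^2\ge\frac14e^{\pi c/(6t)}.
\]
The opposite inequality is Lemma \ref{lem:upper} (2).
\end{proof}

For $x>1/12$ let $t(x)=(12x-1)^{-1/2}$. Then
\begin{equation}\label{eq:Legendre}
\frac{\pi}{6t(x)}+2\pi t(x)\Big(x-\frac1{12}\Big)=S_C(x).
\end{equation}
Let $x_1=(1+t_1^{-2})/12=0.15978\ldots$, so that $t(x_1)=t_1$.

\begin{lem}\label{lem:Tauber}
$\liminf c^{-1}\log\Nn(x)\ge S_C(x)$ for every $x>x_1$.
\end{lem}

\begin{proof}
Take $x'\ne1/6$ with $x_1<x'<x$, and let $t=t(x')$ and
$0<\delta<x-x'$. Put $Y=Z_1$ if $t>1$ and $Y=Z$ if $t<1$. By Lemmas
\ref{lem:upper} and \ref{lem:lower}, $\log Y(t')=\pi c/(6t')+o(c)$ for
every $t'$ near $t$. Give each state counted by $Y$ the probability
$e^{-2\pi t(\Delta-c/12)}/Y(t)$. For small $\epsilon>0$, the probability
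that $\pm(\Delta/c-x')>\delta$ is at most
\[
e^{-2\pi\epsilon(\delta\pm(x'-1/12))c}\,\frac{Y(t\mp\epsilon)}{Y(t)}
=e^{(-2\pi\epsilon\delta+O(\epsilon^2))c+o(c)}.
\]
This tends to zero if $\epsilon$ is small enough. Therefore, for large
$N$,
\[
N\Nn(x)\ge\frac12Y(t)e^{2\pi t(x'-\delta-1/12)c}
=e^{(S_C(x')-2\pi t\delta)c+o(c)}
\]
by \eqref{eq:Legendre}. Let $\delta\to0$ and then $x'\to x$.
\end{proof}

\begin{thm}\label{thm:main}
Let $N\to\infty$ and $k/N\to1/\sqrt2$, with $k$ prime to $N$. Let
$\Nn(x)$ be the number of states of scaling dimension at most $xc$ in the
coset model $SU(N)_k\times SU(N)_k/SU(N)_{2k}$.

$(1)$ For every $x\ge0.16$,
\[
\lim\frac1c\log\Nn(x)=\frac\pi3\sqrt{12x-1}.
\]

$(2)$ For $0\le x\le0.16$,
\[
\limsup\frac1c\log\Nn(x)\le0.9992\cdot2\pi x.
\]

In particular $\limsup c^{-1}\log\Nn(x)<2\pi x$ for all $0<x<1/6$.
\end{thm}

\begin{proof}
The lower bound in (1) is Lemma \ref{lem:Tauber}. If $x\ge1/6$, then
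$t(x)\le1$. In this case the upper bound follows from
\eqref{eq:Chernoff} with $t=t(x)$, Lemma \ref{lem:upper} (3), and
\eqref{eq:Legendre}.

For $x<1/6$ we use \eqref{eq:Chernoff} at different temperatures for the
two classes. Lemma \ref{lem:upper} gives
\begin{align}
\limsup\frac1c\log\Nn_0(x)&\le2\pi t_0x\le0.9991\cdot2\pi x,
\label{eq:N0}\\
\limsup\frac1c\log\Nn_1(x)&\le\frac\pi{6t}+2\pi t\Big(x-\frac1{12}\Big),
\qquad1\le t\le t_1.\label{eq:N1}
\end{align}
The ratio $S_C(x)/2\pi x$ is strictly increasing on $[0.16,1/6]$, from
$\sqrt{0.92}/0.96=0.99913\ldots$ to $1$. On this interval the bound
\eqref{eq:N0} is therefore smaller than $S_C(x)$, while \eqref{eq:N1}
with $t=t(x)$ equals $S_C(x)$. This proves (1).

For $x\le0.16$ take $t=t(0.16)$ in \eqref{eq:N1}. The right hand side is
an affine function of $x$ with slope greater than $2\pi$. It is smaller
than $0.9992\cdot2\pi x$ at $x=0.16$, hence also for $x\le0.16$. Together
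with \eqref{eq:N0} this proves (2). The last assertion follows from (1)
and (2).
\end{proof}

\begin{cor}\label{cor:gap}
For every $0<\delta<1/12$ there is $\delta'>0$ such that, for large $N$,
\[
\sum_{\delta\le\Delta/c\le1/6-\delta}e^{-2\pi\Delta}\le e^{-\delta'c}.
\]
Moreover, the function $S(x)=\limsup c^{-1}\log\Nn(x)$ is not concave.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} there is $\epsilon>0$ with
$S(x)\le2\pi x-\epsilon$ on $[\delta,1/6-\delta]$. Divide this interval
into finitely many intervals of length at most $\epsilon/4\pi$. Each of
them contributes at most $e^{-\epsilon c/2+o(c)}$ to the sum. For the
second assertion, note that $S(x)=2\pi x$ at $x=0$ and $x=1/6$, whereas
$S(x)<2\pi x$ between these points.
\end{proof}

\appendix
\section{An inequality on the circle}

We prove Lemma \ref{lem:circle}. Write $m=\hat g(0)$ and
\[
X=e(g)+(1+\kappa)m^2-\int\Psi(g).
\]
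On functions of one variable $K$ divides the $j$-th Fourier coefficient
by $j^2$, so that $e(g)=\int g\,Kg$. For $-1\le\xi\le1$ let $g_\xi$ be
equal to $1$ on the arc $|x|<(1+\xi)/4$ and to $-1$ elsewhere. Its mean
is $\xi$.

\subsection{The case $|m|\ge1/3$}
Among functions with values in $[-1,1]$ and mean $m$, the number
$|\hat g(1)|$ is largest for $g_m$. Thus
$|\hat g(1)|\le p$, where $p=(2/\pi)\cos(\pi m/2)$. Since $1/4<0.397$,
Lemma \ref{lem:Psi} and Parseval's identity give
\begin{equation}\label{eq:crude}
X\le0.3508+(0.603+\kappa)m^2+1.206\,p^2.
\end{equation}
Hence $X\le B(|m|)$, where
$B(y)=0.3508+0.693y^2+0.4888\cos^2(\pi y/2)$. The derivative $B'$ is
convex on $[0,1]$ and vanishes at $0$. So on any subinterval $B$ takes
its maximum at an endpoint. As $B(1/3)<0.795$ and $B(0.7)<0.792$, we have
$X\le T_*$ for $1/3\le|m|\le0.7$.

Let $|m|\ge0.7$. Then $p\le0.29$ and $|m|\le1-p$. Put
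$r=\sqrt{0.157+\kappa}\ge0.396$. By \eqref{eq:crude},
\[
X-(r-|\hat g(1)|)_+^2\le0.3508+(0.603+\kappa)(1-p)^2+1.206\,p^2-(r-p)^2.
\]
The right hand side is convex in $p$. It equals $0.7968$ at $p=0$ and is
less than $0.791$ at $p=0.29$. Hence it is at most $T_*$, as required.

\subsection{The extremal function}
Let $\varphi_*$ be the even function on $\T$ with
$\varphi_*(x+1/2)=-\varphi_*(x)$ and
\[
\varphi_*(x)=
\begin{cases}
\varphi_0+\pi^2(\ga^2-x^2)&\text{if }0\le x\le\ga,\\
2\pi^2\ga\,(1/4-x)&\text{if }\ga\le x\le1/2-\ga.
\end{cases}
\]
It is continuously differentiable because $1/4-\ga=\ga^2$. Put
$\chi_*=\Lambda(\varphi_*)$ and $f_*=H'(\chi_*)$. Differentiation on each
of the two intervals gives $\chi_*''=-2\pi^2f_*$. Therefore
\begin{equation}\label{eq:EL}
Kf_*=2\chi_*.
\end{equation}
Consider the integral of $h(\varphi_*)-W(\varphi_*)\varphi_*'^2/4\pi^2$.
Over the set $|\varphi_*|\ge\varphi_0$ it is $4\pi^2(2\ga^4+\ga^3/3)$,
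and over the complement it is $4\pi^2(2\ga^5/3-\ga^4)$. By the equality
in \eqref{eq:duality},
\begin{equation}\label{eq:value}
e(f_*)-\int\Psi(f_*)=\frac{16\pi^2}{3}\ga^3(1+\ga)(1+2\ga)=T_*.
\end{equation}

\subsection{The case $|m|\le1/3$}
We show that $X\le T_*$. Let $\ell$, $\ell'$ be independent and uniformly
distributed in $[-1,1]$, and let $\Ex$ denote expectation. Let
$\xi=\xi(\ell)$ be the mean of $\sgn(g-\ell)$ over $\T$, and write
$\xi'=\xi(\ell')$. Then $\xi$ is nonincreasing, $g=\Ex\sgn(g-\ell)$, and
$\Ex\xi=m$. Since $\Psi'$ is odd,
$\int\Psi(g)=\Psi(1)+\Ex[\Psi'(\ell)\xi]$.

The kernel of $K$ is $2\pi^2(x^2-|x|+1/6)$ for $|x|\le1/2$, which
decreases with $|x|$. For such a kernel, the double integral over two
sets of given measures is largest when they are concentric arcs
\cite{BT,FL}. Put $k(\xi,\xi')=\int g_\xi Kg_{\xi'}$. We conclude that
\begin{equation}\label{eq:U}
e(g)-\int\Psi(g)\le U(\xi),\qquad
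U(\xi)=\Ex\,k(\xi,\xi')-\Psi(1)-\Ex[\Psi'(\ell)\xi].
\end{equation}
Integrating the piecewise linear primitives of $g_\xi-\xi$ and
$g_{\xi'}-\xi'$ against each other, we find
\[
k(\xi,\xi')=\frac{\pi^2}{12}\Big(1-2\xi\xi'+\Omega(\xi-\xi')
+\frac12\xi\xi'(\xi^2+\xi'^2)\Big),\qquad
\Omega(y)=\frac{|y|^3-3y^2}{2}.
\]

Let $\xi_*$ be the function $\xi$ belonging to $g=f_*$. It is odd and
decreasing, and $|\xi_*|\le4\ga^2$. Equality holds in \eqref{eq:U} for
$f_*$, so $U(\xi_*)=T_*$ by \eqref{eq:value}. Let
$x_\ell=(1+\xi_*(\ell))/4$, so that $f_*(x_\ell)=\ell$. We have
$\partial_\xi k(\xi,\xi')=(Kg_{\xi'})((1+\xi)/4)$. Averaging over
$\ell'$ and using \eqref{eq:EL} and the oddness of $\xi_*$, we get
\begin{equation}\label{eq:critical}
\frac{\pi^2}{6}\,\Ex_{\ell'}\,\Omega'(\xi_*-\xi_*')
=2(Kf_*)(x_\ell)=4\chi_*(x_\ell)=\Psi'(\ell).
\end{equation}

Let $d=|\xi-\xi'|$, $d_0=|\xi_*-\xi_*'|$, and $\delta=\xi-\xi_*-m$. Both
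$\xi$ and $\xi_*$ are nonincreasing. Hence $\xi-\xi'$ and $\xi_*-\xi_*'$
do not have opposite signs, and $\Ex(d-d_0)^2=2\Ex\delta^2$. Expand
\[
\Omega(d)=\Omega(d_0)+\Omega'(d_0)(d-d_0)-\frac12(d-d_0)^2(3-2d_0-d).
\]
By \eqref{eq:critical} the linear terms cancel in $U(\xi)-U(\xi_*)$. Put
$R=2.31-d\ge0.31$ and $V=\Ex[(d-d_0)^2R]$. Since $d_0\le8\ga^2$, we have
$3-2d_0-d\ge R$. Therefore
\begin{equation}\label{eq:difference}
U(\xi)-T_*\le\frac{\pi^2}{12}\Big(-2m^2+m\,\Ex\xi^3-\frac V2\Big).
\end{equation}

It remains to estimate the cubic term. With $Y=\xi+\xi'+m$ we have
\[
m\,\Ex\xi^3=m^4+\frac m2\,\Ex[d^2Y],\qquad|Y|\le2-d+\frac13\le1.08R.
\]
Also $d_0^2\le0.118$ and $\Ex d_0^2=2\Ex\xi_*^2\le0.059$. Split
$d^2=(d-d_0)^2+2d_0(d-d_0)+d_0^2$. The first part contributes at most
$0.18V$ to $\frac m2\Ex[d^2Y]$. The second contributes at most
\[
1.08\,|m|\,\Ex[d_0|d-d_0|R]\le0.2V+1.458\,m^2\,\Ex[d_0^2R]
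\le0.2V+0.2m^2.
\]
For the third, write $Y=\xi_*+\xi_*'+\delta+\delta'+3m$, where
$\delta'=\delta(\ell')$. Oddness gives $\Ex[d_0^2(\xi_*+\xi_*')]=0$, and
we have $\Ex\delta^2\le V/0.62$. So this part contributes at most
\[
0.118\,|m|\,\Ex|\delta|+0.089m^2\le0.148m^2+0.059\,\Ex\delta^2
\le0.148m^2+0.096V.
\]
As $m^4\le0.112m^2$, we obtain $m\,\Ex\xi^3\le0.46m^2+V/2$. Now
\eqref{eq:U} and \eqref{eq:difference} give
\[
X\le T_*+\Big(1.09-\frac{\pi^2}{12}\cdot1.54\Big)m^2\le T_*.
\]
Lemma \ref{lem:circle} is proved.

\end{document}
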